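\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}_\ell}
\newcommand{\rhobar}{\overline{\rho}}
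\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cyclo}{\chi_{\mathrm{cyc}}}
\newcommand{\cyclobar}{\overline{\chi}_{\mathrm{cyc}}}

\begin{document}

\title{Symplectic Galois representations and the inverse Galois problem.\\
A short proof without level-lowering.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Arias-de-Reyna, Dieulefait, Shin
and Wiese: given an even integer~$n \geq 2$ and an integer~$d \geq 1$, one of
$\PSp_n(\F_{\ell^d})$ and $\PGSp_n(\F_{\ell^d})$ is a Galois group over~$\Q$ for all $\ell$
in a set of primes of positive density, with at most two fixed primes ramifying
besides~$\ell$.

The proof uses the compatible system of an automorphic representation with one
prescribed tame supercuspidal component. An elementary Lie algebra argument determines
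its residual images at all but finitely many places. It takes the place of
level-lowering, of the classification of groups containing a transvection and of the
theory of projective fields of definition.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The purpose of this article is to give a simpler proof of the main theorem of the
series \cite{partI}, \cite{partII}, \cite{partIII} by Arias-de-Reyna, Dieulefait, Shin and
Wiese. We obtain it in the following form, which also says which of the two groups occurs.

\begin{thm}\label{thm:main}
Let $n$ and $d$ be positive integers with $n$ even. There are primes $q$, $t$ and a set
of primes of positive density with the following property. For each $\ell$ in the set
there is a Galois extension of~$\Q$, unramified at all primes other than $q$, $t$
and~$\ell$, whose Galois group is $\PSp_n(\F_{\ell^d})$ if $d$ is even and
$\PGSp_n(\F_{\ell^d})$ if $d$ is odd.
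\end{thm}

The prime $t$ is arbitrary, and $q\neq t$ only has to satisfy a congruence. The primes $\ell$
form a Chebotarev set from which finitely many elements have been removed.
If one uses Arthur's classification, as \cite{partIII} does, then $t$ does not
ramify at all. If $t$ is allowed to ramify, Arthur's classification is not
needed (see Remark~\ref{rem:Arthur}).

The case $n=2$ is due to Dieulefait and Wiese~\cite{DW}. For general $n$, the proof
in~\cite{partIII} starts from an automorphic representation with two prescribed local
components. The one at~$q$ puts an $(n,p)$-group in the sense of Khare, Larsen and
Savin~\cite{KLS} into the image of the compatible system, and the one at~$t$ puts a
transvection there. Level-lowering over infinitely many imaginary quadratic fields, which
rests on automorphy lifting theorems, shows that the transvection survives reduction for a
density one set of primes. Then \cite{partII} applies Kantor's classification of groups
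generated by transvections, and \cite{partI} determines the field over which the
projective image is defined. Large images have also been obtained from $(n,p)$-groups
without transvections, by means of structure theorems for finite linear groups:
\cite[Theorem~2.2]{KLS} uses the theorem of Larsen and Pink, and \cite{Zenteno} treats
$6\le n\le 12$ with the classification of maximal subgroups.

We use none of these tools. The element of order~$p$ in an $(n,p)$-group has distinct
eigenvalues on the root spaces of $\mathfrak{sp}_n$, and a Frobenius element at~$q$
permutes these spaces as a Coxeter element does. So the span of the logarithms of the
unipotent elements in the residual image is described by a subgroup of $\Z/n\Z$. If the
representation is not induced, this subgroup is everything. If moreover there are no inner
twists, a count of points shows that the image contains $\Sp_n(k)$, where $k$ is the whole
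residue field. Induction and inner twists are both excluded by Minkowski's theorem.
The automorphic results we quote are general existence theorems of the same kind as those
quoted in~\cite{partIII}, and we claim no simplification of them.

Several ideas are borrowed. The local type at~$q$ is that of~\cite{KLS}, which generalises
the good dihedral primes of Khare and Wintenberger, and the first proof of
Theorem~\ref{thm:existence} is the one of \cite[\S3]{partIII} with the condition at~$t$
left out. The use of tame inertia weights against induced representations goes back to
Serre and is found in \cite[\S3]{partII}; the form we give it also appears in
\cite[Lemmas~3.4 and~3.6]{BCZ}. Excluding inner twists through local types, and producing
residue degrees from a cyclotomic trace, are ideas of~\cite{DW}. Passing to logarithms of
unipotent elements is the method of Nori~\cite{Nori}, and counting products of one-parameter
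subgroups follows \cite{Nori} and~\cite{HP}. What we add is
Proposition~\ref{prop:group}, with its direct proof, and the observation that it suffices
for Theorem~\ref{thm:main}.

The article is organised as follows. Section~\ref{sec:RAESDC} lists the facts on
automorphic Galois representations that we need, and Section~\ref{sec:existence} provides
the automorphic representation. Section~\ref{sec:system} shows that almost all of its
residual representations are primitive and have no inner twists.
Section~\ref{sec:group} contains the group theory, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:conclusion}.

Throughout, $n=2m$. We write $G_K$ for the absolute Galois group of a field~$K$ and
$I_v\subset G_\Q$ for an inertia group at a prime~$v$. `Almost all' means all but finitely many.

\section{Galois representations attached to self-dual automorphic representations}\label{sec:RAESDC}

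Let $\pi$ be a regular algebraic, self-dual, cuspidal automorphic representation of
$\GL_n(\A_\Q)$, and let $\rec$ denote the local Langlands correspondence. For each prime
$v$ at which $\pi$ is unramified, let $a_v$ be the trace of a geometric Frobenius on
$\rec(\pi_v\otimes|\det|^{(1-n)/2})$. The $a_v$ generate a number field $E\subset\C$
\cite[Th\'eor\`eme~3.13]{Clozel}.

Let $\lambda$ be a place of $E$ above a prime~$\ell$, with residue field $k_\lambda$. Fix an
isomorphism $\overline{E}_\lambda\simeq\C$ which is the identity on~$E$. By
\cite[Theorem~2.1.1]{BLGGT}, which collects the work of many authors, there is a continuous
semisimple representation $\rho_\lambda:G_\Q\to\GL_n(\overline{E}_\lambda)$ with the following
properties.

\begin{enumerate}[(G1)]
\item For every prime $v\neq\ell$, the Frobenius semisimplification of
$\WD(\rho_\lambda|_{G_{\Q_v}})$ is isomorphic to $\rec(\pi_v\otimes|\det|^{(1-n)/2})$.
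\item $\rho_\lambda$ is symplectic with multiplier $\cyclo^{1-n}$, where $\cyclo$ is the
$\ell$-adic cyclotomic character (see also \cite[Corollary~1.3]{BC}).
\item If $\pi_\ell$ is unramified, then $\rho_\lambda|_{G_{\Q_\ell}}$ is crystalline. Its
Hodge-Tate weights lie in $[-w,w]$ for an integer $w\geq1$ depending only on~$\pi$.
\end{enumerate}

By (G1) and Chebotarev's theorem, the trace of $\rho_\lambda$ takes its values in $E_\lambda$.
Let $\rhobar_\lambda:G_\Q\to\GL_n(\Fbar)$ be the semisimplified reduction of~$\rho_\lambda$.
Its trace takes its values in~$k_\lambda$.

Let $\omega_h:I_\ell\to\Fbar^\times$ be the fundamental character of niveau~$h$, which has
order $\ell^h-1$. We call a character of $I_\ell$ \emph{small} if, for some~$h$, it equals
\[
\omega_h^{\,b_0+b_1\ell+\dots+b_{h-1}\ell^{h-1}}\qquad\text{with } b_i\in\Z,\ |b_i|\le w.
\]
Raising to the $\ell$-th power permutes the $b_i$ cyclically, so it preserves smallness.
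Fontaine-Laffaille theory \cite[Th\'eor\`emes~5.3 and~8.4]{FL}, applied to a cyclotomic twist
of $\rho_\lambda$, gives the last fact we need.

\begin{enumerate}[(G1)]\setcounter{enumi}{3}
\item If $\pi_\ell$ is unramified and $\ell>2w+1$, then the Jordan-H\"older constituents of
$\rhobar_\lambda|_{I_\ell}$ are small characters.
\end{enumerate}

\section{A self-dual automorphic representation with a prescribed inertial type}\label{sec:existence}

Let $p$ and $q$ be primes such that $q$ has order $n$ modulo~$p$; in particular
$q^m\equiv-1\pmod p$. Let $\zeta\in\C$ be a root of unity of order~$p$. Take a basis
$e_0,\dots,e_{n-1}$ of $\C^n$ and extend the indices to $\Z$ by $e_{i+n}=-e_i$. Define an
alternating form by $\langle e_i,e_{i+m}\rangle=1$, and $\langle e_i,e_j\rangle=0$ for
$j\not\equiv i+m\pmod n$. The maps
\[
\tau e_i=\zeta^{q^i}e_i,\qquad \varphi e_i=e_{i-1}
\]
preserve this form and satisfy $\varphi\tau\varphi^{-1}=\tau^q$. Sending a generator of tame
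inertia to $\tau$ and an arithmetic Frobenius to $\varphi$ thus defines a tame representation
$\rho_q:G_{\Q_q}\to\Sp_n(\C)$ with finite image (cf.\ \cite[\S3.1]{KLS}). It is irreducible,
because $\tau$ has distinct eigenvalues and $\varphi$ permutes the eigenlines cyclically.

\begin{thm}\label{thm:existence}
Let $t\neq q$ be a prime. There is a regular algebraic, self-dual, cuspidal automorphic
representation $\pi$ of $\GL_n(\A_\Q)$ such that
\begin{enumerate}[(i)]
\item $\pi_v$ is unramified for all primes $v\neq q,t$,
\item $\rec(\pi_q)$ is an unramified twist of $\rho_q$, and
\item $\pi_t$ is either unramified or the Steinberg representation.
\end{enumerate}
\end{thm}

We give two derivations, either of which suffices.

\begin{proof}[First proof]
We use the following two general results on the split group $\SO_{n+1}$ over~$\Q$.
\begin{itemize}
\item Every discrete series representation of $\SO_{n+1}(\Q_q)$ is the component at~$q$ of a
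cuspidal representation $\Sigma$ which is unramified at all other primes and for which
$\Sigma_\infty$ is a discrete series with infinitesimal character as regular as we wish
\cite[Theorem~5.8]{Shin}.
\item An irreducible symplectic local parameter has a non-empty $L$-packet, consisting of
discrete series. If $\Sigma_\infty$ is sufficiently regular, then the Arthur parameter of
$\Sigma$ is generic, so that $\Sigma$ transfers to a self-dual isobaric representation $\pi$ of
$\GL_n(\A_\Q)$ having the same $L$-parameter as $\Sigma$ at every place
\cite[Theorems~1.5.1 and~1.5.2]{Arthur}.
\end{itemize}
Apply these to a member of the packet of $\rho_q$. Then $\pi$ is unramified away from~$q$, and
$\rec(\pi_q)=\rho_q$. As $\pi_q$ is supercuspidal, $\pi$ is cuspidal. The infinitesimal character
of $\pi_\infty$ comes from a discrete series of $\SO_{n+1}(\mathbb{R})$, so it consists of $n$
distinct elements of $\frac12+\Z$. Hence $\pi$ is regular algebraic.
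\end{proof}

\begin{proof}[Second proof]
Chenevier and Clozel show with the twisted trace formula that a supercuspidal representation
of $\GL_n(\Q_q)$ with symplectic parameter is, up to an unramified twist, the component at $q$ of a
regular algebraic, self-dual, cuspidal representation which is Steinberg at~$t$ and unramified at
all other primes. This is the supercuspidal variant of \cite[Th\'eor\`eme~B]{CC}, stated in their
introduction after Th\'eor\`eme~E. Apply it to $\rec^{-1}(\rho_q)$.
\end{proof}

\begin{rem}\label{rem:Arthur}
The first proof gives a $\pi$ which is unramified at~$t$. Like \cite{partIII}, it depends on the
results assumed in~\cite{Arthur}; these are the subject of the preprints \cite{AGIKMS}
and~\cite{HD}. The second proof is independent of~\cite{Arthur}.
\end{rem}

\section{The compatible system and its reductions}\label{sec:system}

Recall Jordan's theorem: there is a constant $J(n)$ such that every finite subgroup of
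$\GL_n(\C)$ has an abelian normal subgroup of index at most $J(n)$. The same holds for finite
subgroups of $\GL_n(\Fbar)$ of order prime to~$\ell$, because their representations lift to
characteristic zero.

Given $n$, $d$ and any prime $t$, use Dirichlet's theorem to choose a prime $p$ with
\begin{equation}\label{eq:p}
p\equiv1\pmod{nd},\qquad p>\max(J(n),4^n),
\end{equation}
and then a prime $q\neq t$ of order $n$ modulo~$p$. Fix $\pi$ as in
Theorem~\ref{thm:existence}, and keep the notation of Section~\ref{sec:RAESDC}. For
$\ell\neq q,t$, property (G1) has the following consequences.

\begin{enumerate}[(1)]
\item\label{it:unr} $\rho_\lambda$ is unramified outside $\{q,t,\ell\}$, and
$\rho_\lambda(I_t)$ is unipotent.
\item\label{it:q} $\rho_\lambda(I_q)$ is generated by an element $\tau$ of order $p$ whose
eigenvalues are $\zeta^{q^i}$, $i\in\Z/n\Z$, for a root of unity $\zeta$ of order~$p$. The
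image $\varphi$ of an arithmetic Frobenius at $q$ satisfies $\varphi\tau\varphi^{-1}=\tau^q$.
\end{enumerate}
If also $\ell\neq p$, the same statements hold for $\rhobar_\lambda$.

\begin{lem}\label{lem:residual}
For almost all $\lambda$, the representation $\rhobar_\lambda$ is absolutely irreducible, its
traces generate $k_\lambda$, and it can be conjugated into $\GSp_n(k_\lambda)$ with multiplier
$\cyclobar^{\,1-n}$.
\end{lem}

\begin{proof}
Irreducibility follows from (\ref{it:q}) as it did for $\rho_q$. Some integral linear
combination of finitely many $a_v$ generates the field~$E$, and its reduction generates
$k_\lambda$ for almost all~$\lambda$. An absolutely irreducible representation in characteristic
$\ell$ is defined over the finite field generated by its traces, so we may assume that
$\rhobar_\lambda$ has values in $\GL_n(k_\lambda)$.

Scale the form of (G2) so that it is integral on a stable lattice and has non-zero reduction.
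This shows that $\rhobar_\lambda$ preserves a non-zero alternating form over $\Fbar$ with multiplier
$\cyclobar^{\,1-n}$. Such forms are the solutions of linear equations over $k_\lambda$, so there is
one over $k_\lambda$. It is non-degenerate by irreducibility.
\end{proof}

From now on we conjugate $\rhobar_\lambda$ in this way and write
$\Gamma_\lambda\subset\GSp_n(k_\lambda)$ for its image.

Let $k$ be a finite field of characteristic~$\ell$ and $\Gamma$ a subgroup of $\GL_n(k)$. We say
that $\Gamma$ is \emph{primitive} if it is irreducible on $\Fbar^n$ and does not permute the
summands of any decomposition of $\Fbar^n$ into two or more non-zero subspaces. An \emph{inner twist}
of $\Gamma$ is an element $\sigma\in\Gal(k/\F_\ell)$ for which there are $P\in\GL_n(\Fbar)$ and a
character $\varepsilon:\Gamma\to\Fbar^\times$ with
\[
g^\sigma=\varepsilon(g)\,PgP^{-1}\qquad\text{for all }g\in\Gamma.
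\]
Here $\sigma$ acts on the entries of~$g$.

\begin{lem}\label{lem:small}
Let $\ell>2wn+1$. If a quotient of two small characters has order $e\le n$, then it is trivial.
\end{lem}

\begin{proof}
Replacing $h$ by a multiple repeats the digits $b_i$ periodically, so we may use the same $h$ for
both characters. Their quotient is then $\omega_h^b$ with $|b|\le 2w(\ell^h-1)/(\ell-1)$. Thus
$eb$ is a multiple of $\ell^h-1$ with $|eb|<\ell^h-1$, and $b=0$.
\end{proof}

\begin{prop}\label{prop:primitive}
For almost all $\lambda$, the group $\Gamma_\lambda$ is primitive and has no inner twist other
than the identity.
\end{prop}

\begin{proof}
Let $\lambda$ be as in Lemma~\ref{lem:residual}, with $\ell>2wn+1$ and $\ell\neq p,q,t$. The group
$\rhobar_\lambda(I_q)$ has order $p>n$, and $\rhobar_\lambda(I_t)$ is an $\ell$-group. Hence any
homomorphism from $\Gamma_\lambda$ to a group of order dividing $n!$, viewed as a homomorphism on
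$G_\Q$, is unramified at all primes other than $\ell$ and tame at~$\ell$. By Minkowski's theorem it is trivial
as soon as it is trivial on~$I_\ell$.

Suppose that $\Gamma_\lambda$ permutes the summands of $\Fbar^n=V_1\oplus\dots\oplus V_r$. Consider an
orbit of $I_\ell$ on the summands, of length $e\le n$, and let $U$ be the sum of its members. As tame
inertia is procyclic, $U$ is induced from the kernel of a character $\theta$ of $I_\ell$ of order~$e$.
So $U\otimes\theta\cong U$, and $\theta$ is a quotient of two constituents of~$U$. By (G4) and
Lemma~\ref{lem:small}, $e=1$. Therefore $I_\ell$, and hence $G_\Q$, fixes every summand, and $r=1$ by
irreducibility.

Now let $\sigma$ be an inner twist, with character $\varepsilon$. The determinant of
$\rhobar_\lambda$ is a power of the multiplier, so it has values in $\F_\ell$, and therefore
$\varepsilon^n=1$. As $\sigma$ is a power of the Frobenius automorphism, the constituents of
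$\rhobar_\lambda^{\,\sigma}|_{I_\ell}$ are small. So $\varepsilon|_{I_\ell}$ is a quotient of two small
characters, and is trivial by Lemma~\ref{lem:small}. Hence $\varepsilon=1$. Then $\sigma$ fixes all
traces, and $\sigma=1$.
\end{proof}

\section{Unipotent elements and large image}\label{sec:group}

This section is pure group theory. Let $p>\max(J(n),4^n)$ be a prime and $q$ an integer of order
$n$ modulo~$p$. Let $k$ be a field with $\ell^f$ elements, and put
$N=\dim_{\F_\ell}\mathfrak{sp}_n(k)=fm(n+1)$.

\begin{prop}\label{prop:group}
Assume that $\ell>2(nN)^N$. Let $\Gamma$ be a subgroup of $\GSp_n(k)$ such that
\begin{enumerate}[(a)]
\item\label{it:a} $\Gamma$ is primitive,
\item\label{it:b} $\Gamma$ contains an element $\tau\in\Sp_n(k)$ with eigenvalues $\zeta^{q^i}$,
$i\in\Z/n\Z$, where $\zeta\in\Fbar^\times$ has order~$p$, and an element $\varphi$ with
$\varphi\tau\varphi^{-1}=\tau^q$, and
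\item\label{it:c} $\Gamma$ has no inner twist other than the identity.
\end{enumerate}
Then $\Gamma$ contains $\Sp_n(k)$.
\end{prop}

We keep these hypotheses until the end of the section. Put $\fg=\mathfrak{sp}_n(\Fbar)$. Besides
its root space decomposition, we use two standard facts, valid because $\ell>3$: the Lie algebra
$\fg$ is simple, and each of its automorphisms is conjugation by an element of $\Sp_n(\Fbar)$
\cite{Steinberg}.

As $\ell>2n$, the truncated series $\exp$ and $\log$ are inverse bijections between the nilpotent
elements of $\fg$ and the unipotent elements of $\GSp_n(\Fbar)$, and $\ad X=\log\Ad(\exp X)$ is a
polynomial in $\Ad(\exp X)$. Let
\[
\cN=\{\log u : u\in\Gamma\text{ unipotent}\}\subset\mathfrak{sp}_n(k).
\]
This set is stable under conjugation by $\Gamma$. We shall use the following two remarks.
\begin{enumerate}[(R1)]
\item A $\Gamma$-stable subspace of $\fg$ is stable under $\ad X$ for every $X\in\cN$.
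\item A set of commuting diagonalisable matrices which is normalised by $\Gamma$ consists of scalars.
Indeed, $\Gamma$ permutes its simultaneous eigenspaces and is primitive.
\end{enumerate}

\begin{lem}\label{lem:nonzero}
The set $\cN$ contains a non-zero element.
\end{lem}

\begin{proof}
Otherwise $\Gamma$ has order prime to~$\ell$, so it has an abelian normal subgroup of index at most
$J(n)<p$. This subgroup contains $\tau$, and consists of scalars by (R2). But $\tau$ is not a scalar.
\end{proof}

\begin{lem}\label{lem:span}
The set $\cN$ spans $\fg$ over $\Fbar$.
\end{lem}

\begin{proof}
Let $\fh$ be the span. It is $\Gamma$-stable, and it is a Lie subalgebra by (R1). Choose
eigenvectors $e_i$ of $\tau$ with eigenvalues $\zeta^{q^i}$, $i\in\Z/n\Z$. Then $e_i$ pairs
non-trivially only with $e_{i+m}$, and $\varphi^{-1}e_i$ is a multiple of $e_{i+1}$. The diagonal
matrices in this basis form a Cartan subalgebra $\ft$ of $\fg$, with weights $\epsilon_i$ on the $e_i$
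satisfying $\epsilon_{i+m}=-\epsilon_i$. The roots are the $\epsilon_i-\epsilon_j$ with $i\neq j$. A
corresponding root vector $X_{i,j}$ maps $e_j$ into $\Fbar e_i$ and $e_{i+m}$ into $\Fbar e_{j+m}$, and
kills the other basis vectors.

We first claim that $\tau$ separates the root spaces. It acts trivially on $\ft$, and on $X_{i,j}$
by $\zeta^{q^i-q^j}\neq1$. Suppose that $q^i-q^j\equiv q^{i'}-q^{j'}\pmod p$. Let $\xi\in\C$ be a primitive
$n$-th root of unity. Then $\xi^i-\xi^j-\xi^{i'}+\xi^{j'}$ lies in the kernel of the ring homomorphism
$\Z[\xi]\to\F_p$, $\xi\mapsto q$. Its norm is thus divisible by $p$ and at most $4^n<p$ in absolute value, so it is zero.
Hence $\xi^i+\xi^{j+m}=\xi^{i'}+\xi^{j'+m}$. Two complex numbers of modulus one are determined by
their sum if it is non-zero, so $\{i,j+m\}=\{i',j'+m\}$. This means that
$\epsilon_i-\epsilon_j=\epsilon_{i'}-\epsilon_{j'}$, as claimed.

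It follows that $\fh$ is spanned by $\fh\cap\ft$ and the $X_{i,j}$ it contains. Conjugating by
$\varphi$, we see that whether $X_{i,j}$ lies in $\fh$ depends only on $i-j$. Let $D\subset\Z/n\Z$
consist of $0$ and the differences $i-j$ with $X_{i,j}\in\fh$. For distinct $i,j,l$ the bracket
$[X_{i,j},X_{j,l}]$ is a non-zero multiple of $X_{i,l}$, since the structure constants of a Chevalley basis
of $\fg$ for a sum of roots are $\pm1$ or $\pm2$. So $D$ is closed under addition, and is a subgroup.
By Lemma~\ref{lem:nonzero}, $\fh$ contains a non-zero nilpotent matrix. Hence $\fh\not\subset\ft$, and
we can choose $\delta\neq0$ in~$D$.

For each $i$, the bracket $[X_{i+\delta,i},X_{i,i+\delta}]\in\fh$ is a non-zero multiple of the coroot
$H_i$ of $\epsilon_{i+\delta}-\epsilon_i$. This is the diagonal matrix with entry $1$ in positions
$i+\delta$ and $i+m$, entry $-1$ in positions $i$ and $i+\delta+m$, and $0$ elsewhere (also when
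$\delta=m$). For $a\in\Z/n\Z$, the matrices $H_{a-\delta}$ and $H_{a-m}$ have the entry $1$ in the
positions $\{a,a-\delta+m\}$ and $\{a,a+\delta-m\}$ respectively. These two sets meet only in~$a$, since
$2\delta=0$ forces $\delta=m$. So $\Fbar e_a$ is the intersection of the $1$-eigenspaces of two elements of~$\fh$.

Consequently every matrix commuting with $\fh$ is diagonal. The set of these matrices is normalised by
$\Gamma$, so by (R2) it consists of scalars. But it contains the diagonal projection onto
$\bigoplus_{i\in D}\Fbar e_i$, because each $X_{i,j}\in\fh$ shifts indices by $i-j\in D$. Hence
$D=\Z/n\Z$. Thus $\fh$ contains all root vectors, and these generate~$\fg$.
\end{proof}

\begin{lem}\label{lem:rational}
The set $\cN$ spans $\mathfrak{sp}_n(k)$ over $\F_\ell$.
\end{lem}

\begin{proof}
By (R1) and Lemma~\ref{lem:span}, a $\Gamma$-stable subspace of $\fg$ is an ideal. So $\fg$ is an
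irreducible $\Gamma$-module. The maps $X\mapsto X^\sigma$ give an isomorphism
\[
\mathfrak{sp}_n(k)\otimes_{\F_\ell}\Fbar\;\cong\bigoplus_{\sigma\in\Gal(k/\F_\ell)}\fg^\sigma,
\]
where $\fg^\sigma$ denotes $\fg$ with $g\in\Gamma$ acting by $\Ad(g^\sigma)$. The $\fg^\sigma$ are Galois
conjugates of $\fg$, hence irreducible, and the span of $\cN\otimes1$ is a submodule with non-zero projection to each
of them. So it suffices to show that they are pairwise non-isomorphic, that is, that
$\fg\cong\fg^\sigma$ implies $\sigma=1$.

Let $A\in\GL(\fg)$ satisfy $A\Ad(g)A^{-1}=\Ad(g^\sigma)$ for all $g\in\Gamma$. Taking logarithms gives
$A(\ad X)A^{-1}=\ad X^\sigma$ for $X\in\cN$. Since $\cN$ spans $\fg$, conjugation by $A$ induces an
automorphism of the Lie algebra $\ad\fg\cong\fg$. Hence there is $P\in\Sp_n(\Fbar)$ with
$PXP^{-1}=X^\sigma$ for all $X\in\cN$. Applying this also to $gXg^{-1}$, we find that
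$(g^\sigma P)^{-1}Pg$ commutes with every $X\in\cN$. It therefore commutes with $\fg$ and is a scalar. Thus
$g^\sigma=\varepsilon(g)PgP^{-1}$ with $\varepsilon(g)\in\Fbar^\times$, and $\varepsilon$ is necessarily a
character. By~(\ref{it:c}), $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
By Lemma~\ref{lem:rational}, $\cN$ contains an $\F_\ell$-basis $X_1,\dots,X_N$ of $\mathfrak{sp}_n(k)$.
Choose an $\F_\ell$-linear map $L:\mathrm{M}_n(k)\to\F_\ell^N$ sending it to the standard basis, and put
\[
\Phi(x_1,\dots,x_N)=L\bigl(\exp(x_1X_1)\cdots\exp(x_NX_N)\bigr).
\]
The $N$ components of $\Phi$ are polynomials over $\F_\ell$ of degree at most $c=nN$. The Jacobian
determinant of $\Phi$ has degree at most $Nc$ and equals $1$ at the origin. It therefore vanishes at no more than
$Nc\,\ell^{N-1}\le\ell^N/2$ points of $\F_\ell^N$. Each of the remaining points is an isolated point of its
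fibre, and by B\'ezout's theorem a fibre of $\Phi$ has at most $c^N$ isolated points. So $\Phi$ takes at
least $\ell^N/(2c^N)$ values on $\F_\ell^N$.

For $x\in\F_\ell$, the matrix $\exp(xX_i)$ is a power of $\exp X_i$, so it lies in
$\Gamma_1=\Gamma\cap\Sp_n(k)$. Hence $|\Gamma_1|\geq\ell^N/(2c^N)$. As $|\Sp_n(k)|<\ell^N$, the index of
$\Gamma_1$ in $\Sp_n(k)$ is less than $2c^N<\ell$. Every element of order $\ell$ in $\Sp_n(k)$ thus acts
trivially on $\Sp_n(k)/\Gamma_1$, and lies in $\Gamma_1$. These elements generate $\Sp_n(k)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We return to the representation $\pi$ fixed in Section~\ref{sec:system}. For almost all $\lambda$,
the group $\Gamma_\lambda$ satisfies hypotheses (\ref{it:a}) and (\ref{it:c}) of
Proposition~\ref{prop:group} by Proposition~\ref{prop:primitive}. It satisfies (\ref{it:b}) by
property~(\ref{it:q}) of Section~\ref{sec:system}, since the multiplier is unramified at~$q$. The degree
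$[k_\lambda:\F_\ell]$ is at most $[E:\Q]$, so the bound on $\ell$ also holds for almost all~$\lambda$.
This proves the following theorem.

\begin{thm}\label{thm:image}
For almost all places $\lambda$ of $E$ we have
$\Sp_n(k_\lambda)\subset\Gamma_\lambda\subset\GSp_n(k_\lambda)$.
\end{thm}

It remains to find places of residue degree~$d$.

\begin{lem}\label{lem:degree}
There is a set of primes $\ell$ of positive density above each of which $E$ has a place of residue
degree~$d$.
\end{lem}

\begin{proof}
Choose a prime $\ell_0\neq q,t$ which is unramified in $E$ and is a primitive root modulo~$p$. Let
$\lambda_0$ be a place of $E$ above it, of residue degree $f_0$. By property~(\ref{it:q}) of
Section~\ref{sec:system}, the field $E_{\lambda_0}$ contains the trace $\eta=\sum_{i\in\Z/n\Z}\zeta^{q^i}$.
The $p$-th cyclotomic polynomial is irreducible over $\Q_{\ell_0}$, so $\zeta,\dots,\zeta^{p-1}$ are linearly
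independent over $\Q_{\ell_0}$, and the stabiliser of $\eta$ in
$\Gal(\Q_{\ell_0}(\zeta)/\Q_{\ell_0})=(\Z/p\Z)^\times$ is generated by~$q$. Hence $\eta$ has degree
$(p-1)/n$ over $\Q_{\ell_0}$. By \eqref{eq:p}, $d$ divides $[E_{\lambda_0}:\Q_{\ell_0}]=f_0$.

Let $\widetilde{E}$ be the Galois closure of $E$. For a prime unramified in $E$, the residue degrees
above it are the lengths of the cycles of a Frobenius element acting on the embeddings of $E$
into~$\widetilde{E}$. So some $\gamma\in\Gal(\widetilde{E}/\Q)$ has a cycle of length $f_0$, and then
$\gamma^{f_0/d}$ has a cycle of length~$d$. By Chebotarev's theorem, the primes with Frobenius conjugate to
$\gamma^{f_0/d}$ have positive density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ be a sufficiently large prime in the set of Lemma~\ref{lem:degree}, and let $\lambda\mid\ell$
have residue field $k=\F_{\ell^d}$. By Theorem~\ref{thm:image}, the projective image of $\rhobar_\lambda$
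lies between $\PSp_n(k)$ and $\PGSp_n(k)$. The multiplier identifies $\PGSp_n(k)/\PSp_n(k)$ with
$k^\times/(k^\times)^2$. As $n-1$ is odd, the image of $\cyclobar^{\,1-n}$ is a subgroup of $\F_\ell^\times$
containing a non-square of $\F_\ell$, so it lies in $(k^\times)^2$ if and only if $d$ is even. The
projective image is therefore $\PSp_n(k)$ for even $d$ and $\PGSp_n(k)$ for odd~$d$. The number field cut
out by the projective representation has this Galois group, and it is unramified outside $\{q,t,\ell\}$
by property~(\ref{it:unr}) of Section~\ref{sec:system}.
\end{proof}

\end{document}
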